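# Discrete Relativistic Positioning in an Unknown Stationary Gravitational Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a discrete relativistic positioning system can calibrate itself in 1+3 dimensions without a parametric model of the gravitational field. The data are the readings exchanged by freely falling, unsynchronised clocks, as received at one event. The metric is smooth and stationary, and the orbits are quasi-periodic, non-resonant and overlapping. Both are otherwise unknown. If there is no further symmetry, three clocks determine the metric and their own worldlines, up to isometry, on the whole region they sweep. Under axial symmetry, four clocks determine the metric on the region swept by three of them. These regions cannot be enlarged in general. The result covers almost all overlapping bound orbits in Kerr spacetime, and a set of orbits of positive measure in its small perturbations. No weak field approximation is made.

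## I. Introduction

In General Relativity coordinates are conventional, while the reading of a clock when it emits or receives a signal is not. A *relativistic positioning system* (rPS) locates events by such readings alone [1, 2]. To convert readings into geometry, however, one needs the metric and the orbits of the clocks. It is natural to ask whether the readings supply these as well.

Carloni, Fatibene, Ferraris, McLenaghan and Pinto [3] proposed a design for this purpose. Each clock broadcasts its own reading together with those it is receiving, so a user collects at one event a *discrete* tree of readings extending into the past. The system is *self-calibrating* if the tree determines the orbits and clock offsets up to isometry. They treated Minkowski spacetime in 1+1 and 1+2 dimensions, outlined the flat case in 1+3, and fitted a 1+1 Schwarzschild model numerically. The design was later extended, again with numerical methods, to Schwarzschild spacetime in 1+2 dimensions [4]. Other autonomous systems have been simulated in Schwarzschild and perturbed Schwarzschild fields [5, 6]. In all these works the metric belongs to a prescribed family.

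Gravimetry in an unknown field was studied in two dimensions by Coll, Ferrando and Morales [7]. In four dimensions, Tarantola, Klimeš, Pozo and Coll formulated it as an optimisation problem [8]. The rigorous results closest to ours use much richer data. Kurylev, Lassas and Uhlmann recover a conformal class from an open set of sources, observed in an open set whose conformal class is known [9]. Other theorems use time separations between points of a hypersurface [10, 11]. In flat 1+2 gravity, Meusburger recovers the finitely many parameters of a spacetime from returning light rays [12].

Here we show that the tree of [3] determines the metric itself in 1+3 dimensions. To our knowledge this is the first uniqueness theorem for an rPS in which both the orbits and a general smooth stationary metric are unknown.

The mechanism is recurrence. Non-resonant clocks eventually approach every relative configuration, including those in which two of them meet. During a close encounter their echoes follow each other rapidly and measure the local metric. A third clock allows us to tell which frequencies in the data belong to which orbit.

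In Section II we treat two clocks in Minkowski spacetime, which is the local model of an encounter. The theorem is stated in Section III and proved in Section IV. In Section V we apply it to Kerr spacetime and its perturbations. Two geometric lemmas are proved in the Appendices.

## II. Minkowski case with two clocks

A *clock* is a future-directed timelike geodesic parametrised by proper time, with arbitrary origin. We write $p\le q$ and $p\ll q$ for causal and chronological precedence. When clock $\chi_i$ reads $s$, it receives from $\chi_j$ the reading

$$f_{ij}(s)=\max\{s' : \chi_j(s')\le\chi_i(s)\}.$$

An *echo chain* of the pair is a sequence $s_0$, $s_1=f_{ij}(s_0)$, $s_2=f_{ji}(s_1)$, $s_3=f_{ij}(s_2),\dots$

In Minkowski spacetime let $\chi_i(s)=P_i+su_i$ and $\Delta=P_i-P_j$. Then

$$\Pi(s,s'):=|\chi_i(s)-\chi_j(s')|^2=|\Delta|^2+2s\,\Delta\!\cdot\! u_i-2s'\Delta\!\cdot\! u_j-2ss'\,u_i\!\cdot\! u_j-s^2-s'^2 .$$

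The following is an invariant form of the flat calibration in [3].

**Lemma 1.** *Suppose that the two lines are distinct and that $s_0$ is later than their intersection, if there is one. Any pair of clocks in Minkowski spacetime with the same readings $s_0,\dots,s_4$ has the same polynomial $\Pi$, and hence the same $|\Delta|^2$.*

*Proof.* The maps $f_{ij}$ and $f_{ji}$ are strictly increasing. Their composition $F=f_{ji}\circ f_{ij}$ satisfies $F(s)\le s$, with equality exactly at an intersection. Hence $s_0>s_2>s_4$ and $s_1>s_3$.

The difference of the two polynomials is affine in each variable. It vanishes at $(s_0,s_1)$, $(s_2,s_1)$, $(s_2,s_3)$ and $(s_4,s_3)$. It therefore vanishes on the lines $s'=s_1$ and $s'=s_3$, and so identically. ∎

## III. Stationary spacetimes in 1+3 dimensions

A *stationary spacetime* is a connected manifold $M=\mathbb R\times\Sigma$ with a smooth globally hyperbolic metric $g$ which is invariant under translations of $t$. The slices $t=\mathrm{const}$ are spacelike and $t$ increases to the future. We also exclude horizons: for each compact $C\subset\Sigma$ there must be a number $\tau_C$ such that

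$$(t_1,x_1)\ll(t_2,x_2)\quad\text{whenever } x_1,x_2\in C,\ \ t_2-t_1\ge\tau_C. \tag{1}$$

This holds if $\partial_t$ is timelike, and also in the Kerr exterior. Recall that the relation $\le$ is closed and antisymmetric.

A clock is *quasi-periodic* if

$$\chi(s)=\iota(s\ell),\qquad \iota(\tau,\theta)=\big(\tau+w(\theta),\,x(\theta)\big),\qquad \ell=\nu\,(1,\Omega). \tag{2}$$

Here $w$ and $x$ are smooth and $2\pi$-periodic in $\theta\in\mathbb R^n$, $\nu>0$, and $\Omega\in\mathbb R^n$ is the frequency vector. We put $e=(1,0)\in\mathbb R^{1+n}$, so that $d\iota\,e=\partial_t$.

We always take this parametrisation to be reduced. This means that the components of $\Omega$ are rationally independent and that no constant vector $v\neq0$ satisfies $d\iota\,v\equiv0$. One achieves this by restricting to the closure of the orbit in the torus, and then dividing by the subtorus that leaves $w$ and $x$ invariant.

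**Lemma 2.** *For a quasi-periodic clock:*

*(a) $n\le3$, and for constant $v\ne0$ the field $d\iota\,v$ vanishes on no open set.*

*(b) If $n=3$ and $K$ is a Killing field commuting with $\partial_t$, there is a unique $\kappa(K)\in\mathbb R^4$ with $K\circ\iota=d\iota\,\kappa(K)$.*

The proof is in Appendix A. The *region swept* by a clock $\chi_i$ with $n_i=3$ is the open set

$$W_i=\{\iota_i(y): d\iota_i\text{ is invertible at }y\},$$

which is invariant under time translations.

We call a constellation of quasi-periodic clocks $\chi_0,\dots,\chi_{k-1}$ *admissible* if the following hold.

- **(G1)** All $n_i=3$, and the $3k$ components of $\Omega_0,\dots,\Omega_{k-1}$ are rationally independent.
- **(G2)** No two worldlines intersect.
- **(G3)** The set $O=\bigcap_i W_i$ is not empty.
- **(G4)** There are an event $p_*\in O$ and a space $\mathfrak k\ni\partial_t$ of commuting complete Killing fields, of dimension $d\le2$, such that every Killing field defined near $p_*$ and commuting with $\partial_t$ agrees near $p_*$ with an element of $\mathfrak k$.

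Thus $d=1$ describes a field with no further symmetry, and $d=2$ includes axisymmetric fields.

A user at an event $c$ receives the *emission coordinates* $r_i=\max\{s:\chi_i(s)\le c\}$. It also receives all the numbers $f_{ij}(r_i)$, $f_{jm}(f_{ij}(r_i)),\dots$, each labelled by its sequence of clocks. These are the *readings* of [3].

**Theorem.** *Let $\chi_0,\dots,\chi_{k-1}$ be an admissible constellation in $(M,g)$, with $k\ge d+2$. Let $\chi'_0,\dots,\chi'_{k-1}$ be any quasi-periodic clocks in any stationary spacetime $(M',g')$. Suppose that a user in $M$ and a user in $M'$ receive the same readings.*

*Then there are a set $I$ of clocks, omitting at most $d-1$ of them, and an isometric embedding*

$$\Psi: W=\bigcup_{i\in I}W_i\longrightarrow M'$$

*such that $\Psi(\chi_i(s))=\chi'_i(s)$ for every clock $i$, omitted or not, whenever $\chi_i(s)\in W$. Every $q\in O$ has the same emission coordinates as $\Psi(q)$.*

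*If the primed clocks also satisfy (G1), then $k\ge3$ suffices and no clock is omitted.*

No analyticity and no field equations are assumed, and none of (G1)–(G4) is required of the competing primed system.

The region cannot be enlarged in general. Multiply $g$ by a positive function on $\Sigma$ which equals 1 near the closed sets $\iota_i(\mathbb R^4)$. This changes neither the clocks nor the causal relation, and hence no reading. By Sard's theorem, $\iota_i(\mathbb R^4)$ differs from $W_i$ by a set of measure zero. We show in Section V that the omission of one clock for $d=2$ is also unavoidable.

## IV. The positioning phase

We now prove the Theorem. By Lemma 2, the flow of $K\in\mathfrak k$ sends $\iota_i(y)$ to $\iota_i(y+\sigma\kappa_i(K))$. Each map $\kappa_i$ is injective, since a Killing field vanishing on $W_i$ vanishes everywhere. We write $\kappa=(\kappa_0,\dots,\kappa_{k-1})$.

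### A. Limit constellations

Every echo chain in the data tends to $-\infty$. Otherwise its events would converge to points $p$ and $q$ of the two worldlines with $p\le q\le p$, contrary to (G2).

By (1) the coordinate delay of each signal is bounded, and $t(\chi_i(s))=\nu_is+O(1)$. Hence $\nu_is_{2n}-\nu_js_{2n+1}$ is bounded along a chain. The same holds in $M'$, so $\nu_i/\nu_j=\nu_i'/\nu_j'$. After rescaling $t'$ we may assume that $\nu_i'=\nu_i$ for all $i$.

We compare the two systems through the closure of their joint motion, a device familiar from Furstenberg's joinings [13]. Put $V=(\mathbb R^4)^k$ and $V'=\bigoplus_i\mathbb R^{1+n_i'}$. By Lemma 2(a), we may regard $V'$ as a coordinate subspace of $(\mathbb R^4)^k$. For $z=(y;y')\in V\oplus V'$ we call $(y_i;y_i')$ the *slot* $i$ of $z$.

The closure of the line $\lambda\mapsto(\lambda\Omega;\lambda\Omega')$ in the product of all the tori is a subtorus. Let $\mathcal L_0\subset V\oplus V'$ be spanned by:

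- the Lie algebra of this subtorus, with zero time components;
- for each $i$, the vector with $(\ell_i;\ell_i')$ in slot $i$ and zero elsewhere;
- the time translations $(e,\dots,e;0)$ and $(0;e,\dots,e)$.

Set $\mathcal L=\mathcal L_0+(\kappa(\mathfrak k);0)$. By (G1), $\mathcal L_0$ projects onto $V$.

The points of $\mathcal L_0$ are approached in the remote past. Precisely, given $z\in\mathcal L_0$ and $\delta>0$, there are numbers $S_i<-1/\delta$, time translations $T,T'$, and a point $(\tilde y;\tilde y')$ within $\delta$ of $z$ such that

$$T\chi_i(S_i+s)=\iota_i(\tilde y_i+s\ell_i),\qquad T'\chi_i'(S_i+s)=\iota_i'(\tilde y_i'+s\ell_i') \tag{3}$$

for all $i$ and $s$.

To see this, write $y_i=\tau e+(0,\psi_i)+\sigma_i\ell_i$ and $y_i'=\tau' e+(0,\psi_i')+\sigma_i\ell_i'$, with $(\psi;\psi')$ in the Lie algebra. Choose $\lambda$ large and negative with $\lambda(\Omega;\Omega')$ close to $(\psi;\psi')$ modulo $2\pi$. Then take $S_i=\lambda/\nu_i+\sigma_i$. The same numbers $S_i$ serve in both systems.

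### B. Close encounters

**Lemma 3.** *Let $z=(y;y')\in\mathcal L$ and $i\ne j$.*

*(a) $\iota_i(y_i)=\iota_j(y_j)$ if and only if $\iota_i'(y_i')=\iota_j'(y_j')$. In this case we say that $i$ and $j$ meet at $z$.*

*(b) If they meet and $d\iota_i$ is invertible at $y_i$, then for all $(\xi;\xi')\in\mathcal L$*

$$|d\iota_i\,\xi_i-d\iota_j\,\xi_j|_g^2=|d\iota_i'\,\xi_i'-d\iota_j'\,\xi_j'|_{g'}^2 . \tag{4}$$

*(c) If they meet and $m$ is a third clock, then $\iota_m(y_m)\le\iota_i(y_i)$ if and only if $\iota_m'(y_m')\le\iota_i'(y_i')$.*

*Proof.* Translation by $(\kappa(K);0)$ acts as a global isometry of $M$. As a tangent vector it contributes $K-K=0$ to the difference on the left of (4). We may therefore assume that $z$ and $(\xi;\xi')$ lie in $\mathcal L_0$.

Suppose that $\iota_i(y_i)=\iota_j(y_j)=p$. Take $\epsilon_n\downarrow0$, and apply (3) to $z+\epsilon_n(\xi;\xi')$ with $\delta=\epsilon_n^2$. Subtract from each reading the corresponding number $S$ and divide by $\epsilon_n$. Magnify a chart centred at $p$ by $1/\epsilon_n$.

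The rescaled metric converges to the constant metric $g_p$. The two worldlines converge to the Minkowski clocks

$$s\mapsto d\iota_i\,\xi_i+s\,d\iota_i\,\ell_i,\qquad s\mapsto d\iota_j\,\xi_j+s\,d\iota_j\,\ell_j . \tag{5}$$

By strong causality, the causal relation near $p$ is the local one. The rescaled maps $f_{ij}$ and $f_{ji}$ therefore converge locally uniformly to those of (5). Let $F_n\to F$ be the round trip maps of clock $i$.

Fix a number $R$. For large $n$, the rescaled echo chain issuing from $r_i$ starts above $R$ and tends to $-\infty$. It thus has a first reading of clock $i$ below $R$. Since $F_n$ is monotone, this reading is at least $F_n(R)$. Hence this reading and the next four stay bounded. Along a subsequence they converge to an echo chain $s_0,\dots,s_4$ of (5), with $F(R)\le s_0\le R$.

(a) Before division by $\epsilon_n$, these five shifted readings tend to zero. The same readings occur in the primed system. Passing to the limit in (3) gives $\iota_i'(y_i')\le\iota_j'(y_j')\le\iota_i'(y_i')$, so the two events coincide. The argument applies equally with the systems exchanged.

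(b) Magnify the primed system at its meeting event in the same way. Its limiting Minkowski clocks have the same readings $s_0,\dots,s_4$. If the lines (5) are distinct, choose $R$ so that $F(R)$ is later than their intersection, if any. Lemma 1 then gives (4).

The vectors for which the lines coincide lie in a proper subspace of $\mathcal L_0$, because $d\iota_i\,\xi_i$ can be varied freely with $\xi_j$ fixed. So (4) holds for all vectors by continuity.

(c) Suppose first that $\iota_m(y_m)\ll p$. The translated event of clock $i$ at the first of the five readings converges to $p$. For large $n$ it therefore lies in the future of $T\chi_m(S_m)$, and the reading it receives from clock $m$ is at least $S_m$.

That reading belongs to the data, so the same inequality holds in $M'$. In the limit, $\iota_m'(y_m')\le\iota_i'(y_i')$.

If only $\iota_m(y_m)\le p$, subtract $\sigma(\ell_m;\ell_m')$ from slot $m$, apply the previous case, and let $\sigma\downarrow0$. The converse follows by exchanging the systems. ∎

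### C. Separating the clocks

So far, moving one unprimed clock within $\mathcal L$ might move all the primed clocks. We show that this can be undone by a symmetry.

**Lemma 4.** *Let $(\xi;\xi')\in\mathcal L$, and let $\xi_j'=0$ for all $j$ in a set $J$ of at least two clocks. Then there is $K\in\mathfrak k$ with $\xi_j=\kappa_j(K)$ for all $j\in J$.*

*Proof.* Take distinct $i,j\in J$, and use $\iota_i$ and $\iota_j$ as charts near $p_*$. For an event $\iota_i(y_i)=\iota_j(y_j)$ near $p_*$, choose $z\in\mathcal L$ with these unprimed components.

Replacing $z$ by $z+\sigma(\xi;\xi')$ leaves $y_i'$ and $y_j'$ unchanged. Lemma 3(a), used in both directions, gives

$$\iota_i(y_i+\sigma\xi_i)=\iota_j(y_j+\sigma\xi_j).$$

Thus $d\iota_i\,\xi_i$ and $d\iota_j\,\xi_j$ define the same vector field $K$ near $p_*$.

Now apply (4) at $z+\sigma(\xi;\xi')$, for small $\sigma$, to a vector of $\mathcal L$ whose unprimed components in slots $i$ and $j$ are $v$ and $0$. The right side is independent of $\sigma$. The left side is $(\iota_i^*g)(v,v)$ at $y_i+\sigma\xi_i$. Since $v$ is arbitrary, $K$ is a Killing field.

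It commutes with $\partial_t=d\iota_i\,e$, so by (G4) it extends to an element of $\mathfrak k$. Then $\kappa_i(K)=\xi_i$ and $\kappa_j(K)=\xi_j$. As $\kappa_i$ is injective, $K$ does not depend on $j$. ∎

**Lemma 5.** *There are a set $I$ as in the Theorem, with $|I|\ge3$, and invertible linear maps $A_i$ of $\mathbb R^4$, $i\in I$, with $A_i\ell_i'=\ell_i$ and the following properties.*

*(a) For arbitrary $v_i\in\mathbb R^4$, some element of $\mathcal L$ has $(A_iv_i;v_i)$ in every slot $i\in I$.*

*(b) If a clock is omitted, say clock $0$, there are distinct $j,m\in I$ such that, for arbitrary $s,v_j,v_m$, some element of $\mathcal L$ has $(s\ell_0;s\ell_0')$, $(A_jv_j;v_j)$ and $(A_mv_m;v_m)$ in slots $0$, $j$ and $m$.*

*Proof.* **The set $I$.** The projection $\mathcal L\to V$ is onto and annihilates $(0;e,\dots,e)$, so $\dim\mathcal L\ge4k+1$. By Lemma 4, the projection $\mathcal L\to V'$ has kernel $(\kappa(\mathfrak k);0)$. Its image $H$ therefore satisfies

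$$\dim H\ge4k+1-d .$$

If $H=(\mathbb R^4)^k$, let $I$ contain all the clocks. This is necessarily the case if $d=1$, or if the primed clocks satisfy (G1).

Otherwise $d=2$ and $H$ is a hyperplane $\sum_i\alpha_i(\xi_i')=0$. Number the clocks so that $\alpha_0\neq0$, and omit clock $0$. In either case $|I|\ge3$, and the components $\xi_i'\in\mathbb R^4$, $i\in I$, can be prescribed arbitrarily.

**The maps $A_i$.** Given $i\in I$ and $v$, choose an element of $\mathcal L$ with $\xi_i'=v$ and $\xi_j'=0$ for $j\in I\setminus\{i\}$. By Lemma 4 we can subtract a symmetry so that $\xi_j=0$ for these $j$.

The resulting $\xi_i$ depends only on $v$. Indeed, if $v=0$, Lemma 4 with $J=I$ gives $\xi_j=\kappa_j(K)$ on all of $I$, and $K=0$ by injectivity.

Setting $A_iv=\xi_i$ defines a linear map satisfying (a), with $A_i\ell_i'=\ell_i$. By Lemma 4 again, every element of $\mathcal L$ satisfies

$$\xi_i=A_i\xi_i'+\kappa_i(K),\qquad i\in I, \tag{6}$$

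for a single $K\in\mathfrak k$.

**Invertibility.** Since $\mathcal L$ projects onto $V$, (6) gives $\sum_{i\in I}(4-\operatorname{rank}A_i)\le d<|I|$. Hence some $A_j$ is invertible.

Let $i\in I\setminus\{j\}$ and $A_iv=0$. Choose $z\in\mathcal L$ at which $i$ and $j$ meet at $p_*$, with $d\iota_j$ invertible. For any small $\eta\in\mathbb R^4$, add $(A_i\eta;\eta)$ to slot $i$. Since $A_j$ is invertible, we can restore the meeting by changing slot $j$.

Adding $\sigma(0;v)$ to slot $i$ then preserves the unprimed meeting. By Lemma 3(a), $\iota_i'(y_i'+\eta+\sigma v)$ is independent of $\sigma$. Thus $d\iota_i'\,v$ vanishes on an open set, and $v=0$ by Lemma 2(a).

**The omitted clock.** Choose $i\in I$ with $\alpha_i\ne0$ if there is one, and arbitrarily otherwise. Take distinct $j,m\in I\setminus\{i\}$.

For any $v_j$, the hyperplane $H$ contains a vector with $\xi_j'=v_j$ and $\xi_0'=\xi_m'=0$, since slot $i$ can be used to satisfy its equation when necessary. By Lemma 4 this vector has a lift to $\mathcal L$ with $\xi_0=\xi_m=0$. Slot $m$ of (6) gives $K=0$, so $\xi_j=A_jv_j$.

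Repeat with $j$ and $m$ exchanged, add the two elements, and add $s(\ell_0;\ell_0')$ in slot $0$. This proves (b). ∎

### D. Recovering the metric

For $i\in I$ put $\tilde\iota_i=\iota_i'\circ A_i^{-1}$, so that $\chi_i'(s)=\tilde\iota_i(s\ell_i)$. Lemmas 3(a) and 5(a) give

$$\iota_i(y)=\iota_j(\hat y)\iff\tilde\iota_i(y)=\tilde\iota_j(\hat y)\qquad(i\ne j\text{ in }I).$$

Every event of $O$ is swept by all the clocks. Hence $\Psi(\iota_i(y))=\tilde\iota_i(y)$ defines an injective map on $O$, independent of the choice of $i$ and $y$.

Formula (4), applied with slot $j$ equal to zero, shows that $\Psi^*g'=g$. So $\Psi$ is an isometry of $O$ onto an open set $O'\subset M'$. It preserves time orientation, since it maps the velocities of clocks to those of clocks.

Call $p\in M$ and $p'\in M'$ *partners* if

$$p\le q\iff p'\le\Psi(q)\qquad\text{for all }q\in O .$$

For $i\in I$ and any $y$, the events $\iota_i(y)$ and $\tilde\iota_i(y)$ are partners. To see this, let two other clocks of $I$ meet at $q$ and apply Lemma 3(c). Using Lemma 5(b) for the omitted clock, we also find that $\chi_i(s)$ and $\chi_i'(s)$ are partners for every $i$ and $s$. This proves the statement about emission coordinates.

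**Lemma 6.** *(a) An event of $M$ or $M'$ has at most one partner.*

*(b) Let $\iota$ and $\tilde\iota$ be smooth maps of $\mathbb R^4$ into $M$ and $M'$ whose values at each point are partners. Wherever $d\iota$ is invertible, so is $d\tilde\iota$, and $\tilde\iota^*g'$ is proportional to $\iota^*g$.*

The proof is in Appendix B. Extend $\Psi$ to $W$ by sending each event to its partner. By part (a) this map is well defined and injective, and it carries $\chi_i(s)$ to $\chi_i'(s)$.

Locally it equals $\tilde\iota_i\circ\iota_i^{-1}$, so by part (b) it is a conformal local diffeomorphism. The conformal factor is 1, because $\ell_i$ has squared length $-1$ in both $\iota_i^*g$ and $\tilde\iota_i^*g'$. This completes the proof of the Theorem. ∎

## V. Kerr in 1+3 dimensions

### A. Admissible constellations

Consider the Kerr exterior with mass $m$ and spin $0<a<m$, in Boyer–Lindquist coordinates $(t,r,\vartheta,\varphi)$.

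We first recall its local isometries. The Weyl invariant $-m(r-ia\cos\vartheta)^{-3}$ shows that a local isometry preserves $r$ and, after a reflection if necessary, $\vartheta$. It then preserves the orthogonal family of surfaces $t,\varphi=\mathrm{const}$. So it acts on $(t,\varphi)$ independently of $(r,\vartheta)$.

The Jacobian of this action preserves the matrix with entries $g_{tt},g_{t\varphi},g_{\varphi\varphi}$ for an open set of values of $(r,\vartheta)$. These three functions are linearly independent, so the Jacobian is plus or minus the identity. Thus every local isometry is the restriction of a global one, and (G4) holds with $d=2$.

Next take the bound geodesics with simple turning points $r_1<r_2$ and $\vartheta_1<\pi-\vartheta_1$. We consider the connected prograde and retrograde families that border on the stable circular equatorial orbits. Action-angle variables put these geodesics in the form (2), with frequencies $(\Omega_r,\Omega_\vartheta,\Omega_\varphi)$ depending analytically on the orbit [14, 15].

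For each choice of the signs of $\dot r$ and $\dot\vartheta$, the invariant torus is a graph over the region

$$r_1<r<r_2,\qquad \vartheta_1<\vartheta<\pi-\vartheta_1 .$$

A non-resonant orbit therefore sweeps this region. Hence (G3) holds as soon as the open radial intervals have a common point.

In the circular equatorial limit the frequencies become [16]

$$|\Omega_\varphi|=\frac{\sqrt m}{r^{3/2}\pm a\sqrt m},\qquad
\frac{\Omega_r^2}{\Omega_\varphi^2}=1-\frac{6m}{r}\pm\frac{8a\sqrt m}{r^{3/2}}-\frac{3a^2}{r^2},\qquad
\frac{\Omega_\vartheta^2}{\Omega_\varphi^2}=1\mp\frac{4a\sqrt m}{r^{3/2}}+\frac{3a^2}{r^2}.$$

As $r\to\infty$ these give

$$|\Omega_\varphi|\sim m^{1/2}r^{-3/2},\qquad|\Omega_\varphi|-\Omega_r\sim3m^{3/2}r^{-5/2},\qquad|\Omega_\varphi|-\Omega_\vartheta\sim\pm2am\,r^{-3}.$$

So $1,\Omega_r,\Omega_\vartheta,\Omega_\varphi$ are linearly independent functions on each family. It follows that no nontrivial linear relation among the $3k$ frequencies of $k$ orbits holds identically. Each rational relation defines a proper analytic subset, and (G1) holds almost everywhere.

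Finally, the initial data of geodesics meeting a given worldline form a set of dimension at most five in the seven-dimensional unit tangent bundle. So (G2) also holds almost everywhere.

**Corollary 1.** *For almost every choice of four clocks in these families whose open radial intervals have a common point, the following holds.*

*Any stationary spacetime with quasi-periodic clocks producing the same readings is isometric to Kerr on the region swept by three of the clocks. If that spacetime is itself a Kerr exterior, it has the same $m$ and $|a|$, and a global isometry matches the four worldlines together with their readings.*

*Proof.* The first claim is the Theorem. The mass and spin of a Kerr metric are local invariants [17, 18]. By the discussion above, $\Psi$ then agrees on the connected set $O$ with a global isometry. Each worldline passes through $O$, and a geodesic is determined by any of its segments. ∎

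A user in Kerr spacetime is thus in the same position as one who has been given the metric and the orbits. What remains is the usual problem of intersecting four known light cones, with its possible bifurcation [19].

There is also a consequence for finite data. Let the competing Kerr systems range over a compact family on which each reading is continuous, and enumerate the readings. The systems matching the first $N$ readings to within $1/N$ form a decreasing sequence of compact sets. On their intersection Corollary 1 applies. So finitely many readings, known to finite accuracy, determine $m$ and $|a|$ within any prescribed tolerance.

We can now see why one clock may be lost when $d=2$. Suppose that clock $0$ has the largest apoapsis, and replace $\varphi$ by $\varphi'=\varphi-\Omega_{\varphi,0}\,t$. The spacetime is again stationary in our sense and all clocks are quasi-periodic. Clock $0$ now has two frequencies and remains on a surface in the space of $(r,\vartheta,\varphi')$.

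Multiply $g$ by a function of $(r,\vartheta,\varphi')$ which differs from 1 only in a part of $W_0$ away from that surface and from the other orbits. The readings are unchanged, while the metric there need no longer be Ricci flat.

### B. Perturbed fields

Integrability of the geodesic flow is not needed. We use Rüssmann's form of the KAM theorem [20, 21]. It concerns an analytic integrable Hamiltonian whose frequency map lies in no hyperplane through the origin. Every sufficiently small analytic perturbation of it has a set of positive measure filled by analytic invariant tori. These are close to the unperturbed tori and carry Diophantine linear flows.

**Corollary 2.** *Fix $k\ge3$ Kerr tori as above whose open radial intervals have a common point. Let $g$ be a stationary metric which is analytic near these orbits and sufficiently close to Kerr on a fixed complex neighbourhood of them. Assume that $g$ has the property in (G4) at each event there. Then the initial conditions giving admissible constellations contain a set of positive measure.*

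*Proof.* With $t$ as evolution parameter, geodesic motion is Hamiltonian on $T^*\Sigma$. The sum of the Hamiltonians of the $k$ clocks is a small perturbation of an integrable one with $3k$ degrees of freedom. By Section V A, Rüssmann's condition holds. We obtain invariant $3k$-tori with Diophantine flow $\dot\phi=\omega$.

On such a torus, integrating the positive function $ds_i/dt$ gives

$$s_i=t/\nu_i+h_i(\phi)+\mathrm{const}$$

with $h_i$ smooth. The map $\phi\mapsto\phi+\nu_ih_i(\phi)\,\omega$ is a diffeomorphism, since it is increasing along each flow line with Jacobian $\nu_i\,ds_i/dt>0$. It makes the motion linear in $s_i$, so each clock has the form (2).

After reduction, the state of clock $i$ at time $t$ is a continuous function of $t\Omega_i$ on its torus. The $3k$ independent components of $\omega$ are therefore integer combinations of the components of the $\Omega_i$. Since $n_i\le3$, this forces (G1).

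The new torus is $C^1$-close to an unperturbed one. The position of each clock thus still covers, with rank three, a given interior point of the common region. This gives (G3). Condition (G2) removes a set of measure zero, as before. ∎

In particular, for such perturbations with no local symmetry other than $\partial_t$, three clocks determine the metric throughout the region they sweep.

## VI. Conclusions and perspectives

We have shown that the discrete design of [3] determines both the orbits and the gravitational field in 1+3 dimensions. The field may be strong and is not restricted to a finite-dimensional family. In particular, the readings single out the Kerr geometry on the swept region among all stationary spacetimes with quasi-periodic clocks.

The result is a uniqueness theorem, and it has limits. It uses the infinite sequence of readings and arbitrarily close encounters of test clocks. We have obtained no bound on the look-back time needed for a given accuracy, and no reconstruction algorithm.

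Chaotic orbits are not covered, either in the true system or in the competing one. Exact Schwarzschild orbits fail (G1) because they are planar. There the conclusion fails as well, since a conformal change away from the orbital planes is invisible.

It would be interesting to know whether two clocks suffice, and whether (G3) can be dropped.

## Appendix A: Quasi-periodic geodesics

We prove Lemma 2. The vanishing of the Wronskians below is a version of Herman's observation that quasi-periodic invariant tori are isotropic [22].

Each line $y+\mathbb R\ell$ is dense modulo time translations and periods. Hence every curve $s\mapsto\iota(y+s\ell)$ is a limit of time translates of $\chi$, and so is a geodesic with unit velocity $u=d\iota\,\ell$. Moreover, a continuous periodic function invariant along $e$ and $\ell$ is constant.

For constant $v$, the field $J_v=d\iota\,v$ is a Jacobi field along each of these geodesics. If it vanishes on a segment, it vanishes along that whole geodesic, and by density everywhere. Since the parametrisation is reduced, $v=0$.

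The Wronskian of two such fields is

$$\mathcal W(J_v,J_{\hat v})=g(J_v,\nabla_uJ_{\hat v})-g(\nabla_uJ_v,J_{\hat v})=\partial_{\hat v}\,g(u,J_v)-\partial_v\,g(u,J_{\hat v}).$$

It is constant along geodesics, and hence constant. It is also a combination of derivatives of periodic functions independent of $\tau$, so its mean is zero. It therefore vanishes.

The fields $J_v$ thus form an isotropic subspace of dimension $1+n$ in the eight-dimensional symplectic space of Jacobi fields along $\chi$. This gives $n\le3$ and proves (a).

If $n=3$, this subspace is Lagrangian. A Killing field $K$ commuting with $\partial_t$ is a Jacobi field. The function $g(K,u)$ is invariant along $e$ and $\ell$, and hence constant. By Killing's equation,

$$0=\partial_v\,g(K,u)=g(K,\nabla_uJ_v)-g(\nabla_uK,J_v)=\mathcal W(K,J_v)$$

for every $v$. So $K=J_\kappa$ along $\chi$ for a unique $\kappa$, and by density everywhere. This proves (b). ∎

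## Appendix B: Events and their light cones

We prove Lemma 6, following the method of light observation sets of [9]. We use standard facts about globally hyperbolic spacetimes [23]:

- One has $\partial J^+(p)=J^+(p)\setminus I^+(p)$.
- A causal curve from $p$ to a point of this boundary is an unbroken null geodesic, up to parametrisation.
- If that geodesic remains in the boundary beyond $q\neq p$, it is the only causal curve from $p$ to $q$, and $q$ is not conjugate to $p$.

In the last case, causal geodesics joining pairs of events near $(p,q)$ are close to the given one. Near $(p,q)$ the causal relation is therefore $\{\Gamma\le0\}$, where $\Gamma$ is the smooth branch of Synge's world function [24] defined by that geodesic. On $\Gamma=0$, the two partial differentials of $\Gamma$ are nonzero null covectors along the connecting ray. The rays from $p$ to points near $q$ fill an open set of null directions.

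Let $p$ and $p'$ be partners. By (1), every $t$-line in $O$ meets $\partial J^+(p)$. The isometry $\Psi$ maps $O\cap\partial J^+(p)$ onto $O'\cap\partial J^+(p')$.

Take a short segment in $O$ of a ray generating $\partial J^+(p)$, which avoids $p$ and whose image avoids $p'$. This image is a null segment in $\partial J^+(p')$, so it continues a ray from $p'$. If $q$ is an interior point of the segment, the description above applies both at $(p,q)$ and at $(p',\Psi(q))$. We call the two world functions $\Gamma$ and $\Gamma'$.

(a) Suppose that $p_1\ne p_2$ have the same partner. Then $J^+(p_1)\cap O=J^+(p_2)\cap O$. The argument just given shows that each generating ray from $p_1$ to a point near $q$ is part of a generating ray from $p_2$, or contains one.

Two of these rays with different directions therefore both pass through $p_1$ and $p_2$, and continue beyond the later of them. Switching from one ray to the other at the later event gives a broken causal curve. It joins the earlier event to a point on the boundary of its future, which is impossible. The same argument applies in $M'$.

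(b) Let $p=\iota(y_0)$ and $p'=\tilde\iota(y_0)$, with $d\iota$ invertible at $y_0$. Near $(y_0,q)$ the sets

$$\{(y,\hat q):\Gamma(\iota(y),\hat q)\le0\},\qquad\{(y,\hat q):\Gamma'(\tilde\iota(y),\Psi(\hat q))\le0\}$$

coincide. Both defining functions have nonzero differential in $\hat q$. Their full differentials are therefore nonzero multiples of each other on the common boundary.

At $y=y_0$ this gives $\iota^*\zeta=\mu\,\tilde\iota^*\zeta'$, where $\mu\neq0$ and $\zeta,\zeta'$ are null covectors at $p,p'$. As $\hat q$ varies, the direction of $\zeta$ fills an open piece of the null cone. These covectors span the cotangent space, so $d\tilde\iota$ is invertible.

The inverses of $\iota^*g$ and $\tilde\iota^*g'$ then vanish on a common open piece of an irreducible quadratic cone. Hence they are proportional. ∎

## Bibliography

1. B. Coll, *Relativistic positioning systems*, arXiv:gr-qc/0601110.
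2. C. Rovelli, *GPS observables in general relativity*, Phys. Rev. D **65**, 044017 (2002).
3. S. Carloni, L. Fatibene, M. Ferraris, R. G. McLenaghan, P. Pinto, *Discrete relativistic positioning systems*, arXiv:1805.04741.
4. S. Carloni, L. Fatibene, M. Ferraris, R. G. McLenaghan, A. Orizzonte, *Relativistic GPS in 3-dimensions*, arXiv:2309.00865.
5. P. Delva, A. Čadež, U. Kostić, S. Carloni, *A relativistic and autonomous navigation satellite system*, arXiv:1106.3168.
6. U. Kostić, M. Horvat, A. Gomboc, *Relativistic positioning system in perturbed space-time*, arXiv:1510.04457.
7. B. Coll, J. J. Ferrando, J. A. Morales, *Two-dimensional approach to relativistic positioning systems*, arXiv:gr-qc/0602015.
8. A. Tarantola, L. Klimeš, J. M. Pozo, B. Coll, *Gravimetry, relativity, and the global navigation satellite systems*, arXiv:0905.3798.
9. Y. Kurylev, M. Lassas, G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, arXiv:1405.3386.
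10. M. Lassas, L. Oksanen, Y. Yang, *Determination of the spacetime from local time measurements*, arXiv:1412.1350.
11. G. Uhlmann, Y. Yang, H. Zhou, *Travel time tomography in stationary spacetimes*, arXiv:2008.00347.
12. C. Meusburger, *Global Lorentzian geometry from lightlike geodesics: what does an observer in (2+1)-gravity see?*, arXiv:1001.1842.
13. H. Furstenberg, Math. Systems Theory **1**, 1 (1967).
14. W. Schmidt, Class. Quantum Grav. **19**, 2743 (2002).
15. T. Hinderer, É. É. Flanagan, Phys. Rev. D **78**, 064028 (2008).
16. A. T. Okazaki, S. Kato, J. Fukue, Publ. Astron. Soc. Japan **39**, 457 (1987).
17. J. J. Ferrando, J. A. Sáez, *An intrinsic characterization of the Kerr metric*, arXiv:0812.3310.
18. M. Abdelqader, K. Lake, *Invariant characterization of the Kerr spacetime*, arXiv:1412.8757.
19. B. Coll, J. J. Ferrando, J. A. Morales-Lladosa, *Positioning systems in Minkowski space-time: bifurcation problem and observational data*, arXiv:1204.2241.
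20. H. Rüssmann, *Invariant tori in non-degenerate nearly integrable Hamiltonian systems*, Regul. Chaotic Dyn. **6**, 119 (2001).
21. M. B. Sevryuk, *KAM-stable Hamiltonians*, J. Dynam. Control Systems **1**, 351 (1995).
22. M. R. Herman, Publ. Math. IHÉS **70**, 47 (1989).
23. J. K. Beem, P. E. Ehrlich, K. L. Easley, *Global Lorentzian Geometry*, 2nd ed. (Dekker, 1996).
24. J. L. Synge, *Relativity: The General Theory* (North-Holland, 1960).
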